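\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\v{\varphi}
\def\e{\varepsilon}

\begin{document}

\title{Noether symmetries of arbitrary order for non-minimally coupled tachyon fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A homogeneous and isotropic Universe is considered whose sources are a barotropic fluid and a tachyon field with potential $V$ and non-constant coupling $F$ to the curvature. Earlier selections of $F$ and $V$ by Noether symmetry were restricted to point transformations. Here the conserved charge may be any algebraic function of the velocities, and it may depend on time. It is proved that such a charge exists if and only if $V\propto F'^2/F$ and $F$ is an exponential or a power, except that spatial curvature or radiation leaves only $F\propto\v^{-2}$, $V\propto\v^{-4}$. All charges are then functions of the matter constant and of a single point charge, so that there are no hidden symmetries in this class. For pressureless matter and a time-independent charge, only the flat exponential model survives. Its expanding solutions tend to a real de Sitter state and, if matter is present, start with deceleration parameter $1/2$.
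\end{abstract}

\section{Introduction}

The two accelerated periods of the Universe, inflation and the present one, are commonly attributed to scalar fields. One candidate is the tachyon, whose Lagrangian density is of Born--Infeld type \cite{tach} and which may be coupled non-minimally to gravity \cite{Piao}. Such a model contains two free functions, the potential $V(\v)$ and the coupling $F(\v)$. A standard way to restrict them is to require a Noether symmetry \cite{Cap}.

In reference \cite{SK} de Souza and Kremer applied this criterion to a non-minimally coupled tachyon with pressureless matter. For a time-independent point transformation without gauge term, they found that the Universe must be flat and that $F$ and $V$ must be proportional to the same exponential. This model was recovered from a wider action in reference \cite{Sanyal}, and a Palatini version was studied in reference \cite{CK}. Point symmetries of Horndeski cosmologies were analyzed in the references \cite{Horn}. Recently Lueiza-Colip\'i, Dimakis and Paliathanasis \cite{LDP} classified the point symmetries of flat $k$-essence cosmologies with arbitrary coupling, keeping the lapse as a variable.

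Point symmetries give charges that are linear in the momenta and the energy, and they can miss integrable models. For canonical scalar fields, integrals of higher degree do occur \cite{FSS}. They have been excluded for particular polynomial potentials by differential Galois theory \cite{MPSS}. To our knowledge, no result beyond point symmetries was available for the non-minimally coupled tachyon, and the usual comparison of coefficients treats only one degree at a time.

The aim of this work is to settle the question for all degrees at once, with $F$ and $V$ left as arbitrary analytic functions. It is shown that a non-trivial charge, algebraic in the velocities, exists precisely when
\begin{equation}\label{main}
V=c\,\frac{F'^2}{F},\qquad FF''=\sigma F'^2,\qquad (3-2\sigma)k=(3-2\sigma)\rho_r=0 .
\end{equation}
Here $c$ and $\sigma$ are constants, $k$ is the spatial curvature and $\rho_r$ measures the amount of radiation. The symmetries of these models are translations or scalings of $\v$ of a known type; for $\sigma\neq3/2$ the models belong to the non-minimally coupled family of \cite{LDP}. What is new is that no other model and no other charge appears at any order.

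The proof follows the solutions along closed paths in the complex plane of $\dot\v$, in the limit of a large matter density. The use of a small parameter to exclude integrals goes back to Poincar\'e, and the use of complex branching to Ziglin \cite{Ziglin}. Integrals of a perturbation along complex loops were used for this purpose by Yagasaki \cite{Yag}. In the present problem the square root of the tachyon supplies loops whose integrals can be evaluated for arbitrary $F$ and $V$.

The field equations are given in the second section and the classification is proved in the third. The fourth and fifth sections treat the inflationary solution and the decelerated-accelerated transition of the exponential model. The scope of the result is discussed in the sixth section, and the seventh contains the conclusions. The signature is $(+,-,-,-)$, natural units are used, and a prime denotes $d/d\v$.

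\section{Point-like Lagrangian and field equations}

Consider the action
\begin{equation}
S=\int d^4x\sqrt{-g}\,\Big\{F(\v)R-V(\v)\sqrt{1-\partial_\mu\v\,\partial^\mu\v}\Big\}+S_m ,
\end{equation}
where $F$ and $V$ are positive real analytic functions on an interval and $F$ is not constant. One may work on a subinterval where $F'\neq0$, since the conditions (\ref{main}) extend by analyticity.

The matter consists of a fluid of density $\rho_0a^{-3(1+w)}$ and, optionally, radiation of density $\rho_ra^{-4}$. It is assumed throughout that $-1\le w<1$ and $w\neq1/3$, that is,
\begin{equation}\label{munu}
\mu\equiv3(1-w)\in(0,6],\qquad \nu\equiv\frac\mu2-1=\frac{1-3w}{2}\neq0 .
\end{equation}
The case of \cite{SK} is $w=0$, $\rho_r=0$.

For a Friedmann--Robertson--Walker metric with scale factor $a$ and lapse $N$, the point-like Lagrangian is
\begin{equation}\label{lag}
\mathcal L=-\frac6N\big(aF\dot a^2+a^2F'\dot a\dot\v\big)-a^3V\sqrt{N^2-\dot\v^2}
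+N\Big(6kaF-\frac{\rho_0}{a^{3w}}-\frac{\rho_r}{a}\Big).
\end{equation}
After the variation one sets $N=1$ and writes
\[
H=\dot a/a,\qquad v=\dot\v,\qquad \gamma=(1-v^2)^{-1/2}.
\]
The equation for $N$ is the Friedmann equation
\begin{equation}\label{fried}
6FH^2+6F'Hv+\frac{6kF}{a^2}=V\gamma+\frac{\rho_0}{a^{3(1+w)}}+\frac{\rho_r}{a^4}.
\end{equation}
The constants $k$ and $\rho_r$ are held fixed, while (\ref{fried}) defines $\rho_0$ as a conserved function of $(a,\v,\dot a,\dot\v)$. Its conjugate time $T$ is given by $\dot T=a^{-3w}$. For pressureless matter $T$ is the cosmic time.

The kinetic term becomes diagonal in the variables $\beta=\ln(a\sqrt F)$ and $\v$. Define
\begin{equation}\label{ge}
m=\frac{3F'^2}{F},\qquad g=(m+V\gamma)v,\qquad e=\frac{mv^2}{2}+V\gamma .
\end{equation}
At fixed $\v$ one has $de=v\,dg$ and $dg/dv=m+V\gamma^3$. The momenta conjugate to $\beta$ and $\v$ are $p_\beta=-12a^3F\dot\beta$ and $p=a^3g$. Multiplied by $a^3F$, the Hamiltonian constraint reads
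\begin{equation}\label{ham}
\mathcal H\equiv-\frac{p_\beta^2}{24}-6ke^{4\beta}+\rho_re^{2\beta}+\rho_0e^{\mu\beta}F^{-\nu}+h=0,
\qquad h(\beta,\v,p)=a^6Fe .
\end{equation}
The field equations are Hamilton's equations for $\mathcal H$ in the time $\int dt/(a^3F)$, with canonical pairs $(\beta,p_\beta)$, $(\v,p)$ and $(T,\rho_0)$.

\section{Constraints from Noether symmetry}

In the gauge $N=a^{3w}$ the Lagrangian is regular, its time variable is $T$, and $\rho_0$ plays the role of the energy. Its Noether symmetries, with velocity-dependent generators and gauge terms allowed, correspond to its first integrals \cite{SC}. It is therefore enough to study the latter.

By a \emph{charge} we mean an analytic function $I(T,a,\v,\dot a,\dot\v)$ on some open set which is constant along all solutions and \emph{algebraic in the velocities}. This means that $I$, $\dot a$ and $\dot\v$ satisfy a non-zero polynomial equation whose coefficients are analytic in $(T,a,\v)$. Polynomial and rational functions of the momenta and the energy, of any degree, are included. A charge is called \emph{trivial} if it is a function of $\rho_0$ alone.

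\medskip\noindent\textbf{(a)} \emph{Reduction to rational charges}

Let $\mathcal F$ be the field of rational functions of $\dot a$, $v$ and $\gamma$ with coefficients meromorphic in $(T,a,\v)$ on a small complex ball. The total time derivative maps $\mathcal F$ into itself. Let
\[
I^n+I_1I^{n-1}+\dots+I_n=0
\]
be the minimal equation of a charge $I$ over $\mathcal F$. Differentiation gives $\dot I_1I^{n-1}+\dots+\dot I_n=0$, so that every $I_i$ is conserved. If all the $I_i$ are functions of $\rho_0$, or of $\rho_0$ and one given charge, then so is $I$.

Hence it suffices to consider $I\in\mathcal F$. Its conservation is an identity in $\mathcal F$ and holds for complex velocities of any size. In parts (b)--(e) it is supposed that such a non-trivial $I$ exists.

\medskip\noindent\textbf{(b)} \emph{Return maps at large matter density}

Introduce a small parameter $\e$ through
\begin{equation}\label{scale}
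p_\beta=P/\e,\qquad \rho_0=r/\e^2,\qquad T=\e s,\qquad \kappa=\e^2k,\qquad \varrho=\e^2\rho_r .
\end{equation}
The constraint (\ref{ham}) becomes
\begin{equation}\label{con}
\frac{P^2}{24}+Z=U+\e^2h,\qquad U=re^{\mu\beta}F^{-\nu},\qquad Z=6\kappa e^{4\beta}-\varrho e^{2\beta}.
\end{equation}
For the moment $\e$, $\kappa$ and $\varrho$ are regarded as independent small parameters. Fix a real point $(T,a,\v)$ of the ball, with $r=1$ and $P=-\sqrt{24U}$. All variables range over small complex neighbourhoods of these values.

Let $\Gamma$ be a closed path on the Riemann surface of $\gamma(v)$ which starts at $v=0$, $\gamma=1$. It must avoid $v=\pm1$ and the finitely many zeros of $m+V\gamma^3$. Its image under $p=a^3g(v)$, taken at the fixed point, is a closed path starting at $p=0$. By the implicit function theorem, $v$, $\gamma$ and $h$ are holomorphic functions of $(\beta,\v,p)$ along this path, and they return to their initial branches.

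Because the coupling is non-minimal and $\nu\neq0$, the force
\begin{equation}
f\equiv-\frac{\partial U}{\partial\v}=\nu\,\frac{F'}{F}\,U
\end{equation}
does not vanish. Thus (\ref{con}) can be solved for $\v=K(\beta,P,r,p)$, with
\begin{equation}\label{K}
K=K_0(\beta,P,r)+\e^2\,\frac hf\bigg|_{\v=K_0}+O(\e^4).
\end{equation}
Here $K_0$ solves $P^2/24+Z=U$ and does not depend on $p$. With $p$ as independent variable, Hamilton's equations are
\begin{equation}\label{flow}
\frac{d\beta}{dp}=\e K_P,\qquad \frac{dP}{dp}=-\e K_\beta,\qquad \frac{ds}{dp}=\e K_r,\qquad\frac{dr}{dp}=0,
\end{equation}
where the subscripts on $K$ denote partial derivatives. Integration along the path defines a return map $\mathcal R_\Gamma$ of the section $p=0$, holomorphic in the initial data and in the three parameters.

For functions $G$, $\tilde G$ of $(\beta,P,r)$ write
\[
X_G=G_P\,\partial_\beta-G_\beta\,\partial_P+G_r\,\partial_s,\qquad
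\{G,\tilde G\}=G_\beta\tilde G_P-G_P\tilde G_\beta,\qquad DG=\{G,K_0\}.
\]
The flow of $K_0$ preserves $K_0$ and $r$, and $\partial K_0/\partial P=-P/(12f)$. In the coordinates $(\beta,\v=K_0,r)$ one therefore has
\begin{equation}\label{D}
D=-\frac{P}{12f}\,\partial_\beta .
\end{equation}

Now pass to the frame that moves with the flow of $\e K_0$. This flow is autonomous, so it returns to the identity when $p$ returns to zero. In the moving frame the Hamiltonian is $\e^3(1+\e pD)(h/f)+O(\e^5)$. Consequently $\mathcal R_\Gamma$ acts on functions as
\begin{equation}\label{ret}
\mathcal R_\Gamma^*=1+\e^3X_{A_\Gamma}+\e^4X_{B_\Gamma}+O(\e^5),
\end{equation}
where
\begin{equation}\label{AB}
A_\Gamma=\frac1f\oint_\Gamma h\,dp,\qquad B_\Gamma=D\Big[\frac1f\oint_\Gamma p\,h\,dp\Big].
\end{equation}
The logarithm $Y_\Gamma=\sum_{n\ge1}(-1)^{n+1}(\mathcal R_\Gamma^*-1)^n/n$ is a formal power series in $\e$ whose coefficients are vector fields. They have components along $\beta$, $P$ and $s$ only, do not depend on $s$, and are holomorphic in $\kappa$ and $\varrho$. By (\ref{ret}),
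\begin{equation}\label{Y}
Y_\Gamma=\e^3X_{A_\Gamma}+\e^4X_{B_\Gamma}+O(\e^5).
\end{equation}

\medskip\noindent\textbf{(c)} \emph{The condition imposed by a charge}

Put $\kappa=\e^2k$ and $\varrho=\e^2\rho_r$ again. Since
\[
H=-\frac{P}{12\e a^3F}-\frac{F'v}{2F},
\]
the charge $I$ is meromorphic in $(T,\beta,P,r,p,\e)$ along the path, including at $\e=0$. When composed with the flow (\ref{flow}) it does not depend on $p$. It is thus equal to a meromorphic function $J$ of $\e$ and the initial values $(T,\beta,P,r)$, namely its restriction to $p=0$.

As $I$ is single-valued on the Riemann surface of $\gamma$, one has $\mathcal R_\Gamma^*J=J$. Expansion of $J$ as a Laurent series in $\e$ then gives
\begin{equation}\label{YJ}
Y_\Gamma J=0\qquad\text{for every }\Gamma .
\end{equation}
Sums and commutators of the $Y_\Gamma$ also annihilate $J$. The vector $(J_\beta,J_P,J_s)$ is not zero, because $I$ is non-trivial. Therefore \emph{the determinant $\Delta$ of any three of these vector fields vanishes}. The degree of $I$ does not enter this condition.

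The condition has been obtained only for $\kappa=\e^2k$ and $\varrho=\e^2\rho_r$, but the parameters can be separated. The rescaling $a\to\ell a$, with the corresponding rescalings of $\rho_0$ and $T$, turns $I$ into a non-trivial charge for the constants $(\ell^2k,\ell^4\rho_r)$. Write
\[
\Delta=\e^{n}\sum_{i_0,i_1,i_2\ge0}\Delta_{i_0i_1i_2}\,\e^{i_0}\kappa^{i_1}\varrho^{i_2},
\]
and call the sum of the terms with $i_0=0$ the leading coefficient. For all $\ell$ near $1$ one has
\[
\sum\Delta_{i_0i_1i_2}\,k^{i_1}\rho_r^{i_2}\;\e^{i_0+2i_1+2i_2}\,\ell^{2i_1+4i_2}=0 .
\]
The coefficient of $\e^{2i}\ell^{4i}$ is $\rho_r^i\Delta_{00i}$. If $\rho_r=0$, the coefficient of $\e^{2i}\ell^{2i}$ is $k^i\Delta_{0i0}$. Hence the leading coefficient vanishes
\begin{itemize}
\item[(i)] for $Z=0$, in all cases;
\item[(ii)] for $Z=Z_0e^{j\beta}$ with any small $Z_0$, where $j=2$ if $\rho_r\neq0$, and $j=4$ if $\rho_r=0$ and $k\neq0$.
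\end{itemize}

\medskip\noindent\textbf{(d)} \emph{Three loops}

At fixed $(\beta,\v)$, integration by parts with $de=v\,dg$ gives
\begin{equation}\label{parts}
\oint h\,dp=\frac{a^9F}{2}\oint g^2dv,\qquad \oint p\,h\,dp=\frac{a^{12}F}{6}\oint g^3dv .
\end{equation}

Let $\Gamma_\pm$ run twice along a loop that encircles only the branch point $v=\pm1$, counterclockwise. Terms odd in $\gamma$ cancel between the two turns, and polynomials in $v$ do not contribute. The remaining terms of $g^2$ and $g^3$ are $V^2v^2/(1-v^2)$ and $3mV^2v^3/(1-v^2)$. Their residues at $v=\pm1$ are $\mp V^2/2$ and $-3mV^2/2$, so that
\begin{equation}\label{per1}
\oint_{\Gamma_\pm}g^2dv=\mp2\pi iV^2,\qquad \oint_{\Gamma_\pm}g^3dv=-6\pi i\,mV^2 .
\end{equation}

Let $\Gamma_\infty$ encircle the segment $[-1,1]$ once. The two residues of $v^2/(1-v^2)$ now cancel, and for a suitable orientation
\begin{equation}\label{per2}
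\oint_{\Gamma_\infty}g^2dv=4mV\int_{-1}^1\frac{v^2\,dv}{\sqrt{1-v^2}}=2\pi mV .
\end{equation}

Introduce the functions
\[
c(\v)=\frac{VF}{F'^2},\qquad \sigma(\v)=\frac{FF''}{F'^2},\qquad \Theta=a^3F' ,
\]
of which the first two are not yet known to be constant. At fixed $\v$ and $r$ one has $a^{12}/f\propto e^{(12-\mu)\beta}$, and $\mu\neq12$. Equations (\ref{D}), (\ref{AB}) and (\ref{parts})--(\ref{per2}) then give, up to non-zero constant factors,
\begin{equation}\label{three}
A_+=-A_-\propto\frac{c^2\Theta^3}{U},\qquad A_\infty\propto\frac{c\,\Theta^3}{U},\qquad
B\equiv B_++B_-\propto\frac{c^2P\,\Theta^4}{U^2}.
\end{equation}
In particular, the terms of order $\e^3$ cancel in the sum
\[
Y_0\equiv Y_++Y_-=\e^4X_B+O(\e^5).
\]

\medskip\noindent\textbf{(e)} \emph{Determination of the potential and of the coupling}

Up to a sign, the determinant of three fields $X_G$ is the Jacobian of the three functions $G$ with respect to $(\beta,P,r)$. The variables $(\v,\Theta,U)$ may also be used as coordinates, with $P^2=24(U-Z)$.

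\emph{First condition.} Apply (i) to $Y_+$, $Y_\infty$ and $Y_0$. This gives $dA_+\wedge dA_\infty\wedge dB=0$ for $Z=0$, which by (\ref{three}) means
\[
dc\wedge d\big(\Theta^3/U\big)\wedge d\big(\Theta^4/U^{3/2}\big)=0 .
\]
The last two functions are independent functions of $\Theta$ and $U$. Hence \emph{$c$ is constant}.

\emph{Second condition.} Take now $Y_+$, $Y_0$ and $[Y_+,Y_0]$. The leading term of the commutator is $\e^7[X_{A_+},X_B]=-\e^7X_{\{A_+,B\}}$. Put
\[
x=\frac ZU,\qquad y=\frac{x}{1-x},\qquad M=\frac{\Theta^3}{U},\qquad L=\frac{\Theta}{1-x},
\]
so that $A_+\propto M$ and $B^2\propto M^3/L$. In the situations (i) and (ii) one must have
\begin{equation}\label{second}
dM\wedge dL\wedge d\{\ln M,\ln L\}=0 .
\end{equation}

To evaluate the bracket use the coordinates $(\beta,\chi=\ln F)$ at fixed $r$, in which
\[
\{G,\tilde G\}=-\frac{P}{12\nu U}\big(\partial_\beta G\,\partial_\chi\tilde G-\partial_\chi G\,\partial_\beta\tilde G\big).
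\]
With $b=\sigma-3/2$, the gradients of $\ln\Theta$, $\ln U$ and $\ln x$ are $(3,b)$, $(\mu,-\nu)$ and $(j-\mu,\nu)$. Thus
\[
\nabla\ln M=(9-\mu,\;3b+\nu),\qquad \nabla\ln L=\big(3+(j-\mu)y,\;b+\nu y\big),
\]
where $y=0$ in situation (i). The determinant of these two vectors is $\alpha_0+\alpha_1y$, with
\begin{equation}
\alpha_0=-(\mu b+3\nu)=3-\mu\sigma,\qquad \alpha_1=(9-j)\nu+3b(\mu-j).
\end{equation}
Moreover $U=L^3(1-x)^3/M$, so that $(P/U)^2=24(M/L^3)(1+y)^2$. Equation (\ref{second}) therefore reduces to
\begin{equation}\label{key}
dM\wedge dL\wedge d\big[(1+y)(\alpha_0+\alpha_1y)\big]=0 .
\end{equation}

In situation (i), $(M,L,\v)$ are coordinates and the square bracket equals $3-\mu\sigma(\v)$. Since $\mu\neq0$, it follows that \emph{$\sigma$ is constant}.

Suppose next that $k$ or $\rho_r$ is not zero, so that (ii) applies, and that $b\neq0$. For $Z_0\ne0$, the functions $\ln\Theta$, $\ln U$ and $\ln Z$ are independent affine functions of $(\beta,\chi,\ln r)$. Hence $(M,L,y)$ are coordinates, and the polynomial in (\ref{key}) must be independent of $y$. As it vanishes at $y=-1$, this requires $\alpha_0=\alpha_1=0$. But $\alpha_0=0$ gives $b=-3\nu/\mu$, and then
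\[
\alpha_1=\frac{j\nu(9-\mu)}{\mu}\neq0
\]
by (\ref{munu}). This contradiction shows that \emph{curvature or radiation forces $\sigma=3/2$}. All the conditions (\ref{main}) are thus necessary.

\medskip\noindent\textbf{(f)} \emph{The constant of motion and its uniqueness}

Conversely, let $c$ and $\sigma$ be constant. Then $(F/F')'=1-\sigma$ and $FV'/(F'V)=2\sigma-1$. The variation
\[
\delta\v=\frac{F}{F'},\qquad \delta a=-\frac\sigma3\,a,\qquad \delta N=(1-\sigma)N
\]
leaves invariant all terms of (\ref{lag}) except those containing $k$, $\rho_0$ and $\rho_r$. On a solution $\delta\mathcal L=\dot\Sigma$, where
\begin{equation}
\Sigma=\frac{\partial\mathcal L}{\partial\dot a}\,\delta a+\frac{\partial\mathcal L}{\partial\dot\v}\,\delta\v
=a^3\big[(4\sigma-6)FH+(2\sigma+c\gamma)F'v\big].
\end{equation}
The variation of the three remaining terms gives
\[
\dot\Sigma=(3-2\sigma)\Big(4kaF-\frac{\rho_r}{3a}\Big)-\big[1-(1-w)\sigma\big]\frac{\rho_0}{a^{3w}} .
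\]
Under the conditions (\ref{main}) one therefore has the charge
\begin{equation}\label{Q}
Q=\Sigma+\big[1-(1-w)\sigma\big]\rho_0T .
\end{equation}
It is non-trivial: as $v\to1$ at fixed $(T,a,\v,\rho_0)$, equation (\ref{fried}) gives $H=O(\gamma^{1/2})$, so that $|Q|$ grows like $\gamma$.

The functions $A_+$ and $B$ are independent, hence the fields $Y_+$ and $Y_0$ are linearly independent. By (\ref{YJ}), the gradients with respect to $(\beta,P,s)$ of any two charges in $\mathcal F$ are then proportional. So $dI\wedge dQ\wedge d\rho_0=0$ for every charge in $\mathcal F$, and by part (a) for every charge. A non-trivial function of $\rho_0$ and $Q$ is independent of $T$ only if $Q$ is, that is, if $(1-w)\sigma=1$. This excludes $\sigma=3/2$, because $w\neq1/3$. The following statement has now been proved.

\medskip\noindent\textbf{Theorem.} \emph{Let $F$ and $V$ be positive and analytic, with $F$ non-constant, and let $-1\le w<1$, $w\neq1/3$.}
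\begin{enumerate}
\item \emph{A non-trivial charge algebraic in the velocities exists if and only if (\ref{main}) holds. Up to a translation and a reflection of $\v$, this means either}
\[
k=\rho_r=0\quad\text{and}\quad F\propto V\propto e^{-\xi\v}\ \text{ or }\ F\propto\v^n,\ V\propto\v^{n-2}\qquad(\xi,n\neq0),
\]
\emph{or else $F\propto\v^{-2}$, $V\propto\v^{-4}$, with arbitrary $k$ and $\rho_r$.}
\item \emph{In these models every charge is functionally dependent on $\rho_0$ and the point charge (\ref{Q}).}
\item \emph{A non-trivial charge without explicit time dependence exists if and only if $k=\rho_r=0$ and either $w=0$ with the exponential pair, or $w\neq0$ with the power pair and $n=1-1/w$.}
\end{enumerate}

Here $n=1/(1-\sigma)$. For $w=0$ the third item shows that the model of \cite{SK} is the only one, not just among point symmetries but among all time-independent charges algebraic in the velocities.

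\section{Inflationary period}

The charge also determines the global behaviour of this model. Let $w=k=\rho_r=0$ and $V=6\lambda F\propto e^{-\xi\v}$, with $\lambda,\xi>0$. Equations (\ref{fried}) and (\ref{Q}) become
\begin{equation}\label{EW}
E\equiv H^2-\xi Hv-\lambda\gamma=\frac{\rho_0}{6a^3F},\qquad
W\equiv H+\xi v+\frac{3\lambda}{\xi}\gamma v=-\frac{Q}{2a^3F}.
\end{equation}
It follows that
\begin{equation}\label{decay}
\dot E=-(3H-\xi v)E,\qquad \dot W=-(3H-\xi v)W .
\end{equation}

Consider a solution with $\rho_0\ge0$ and $H>0$ at some instant. Since $H(H-\xi v)\ge\lambda$, both $H$ and $H-\xi v$ stay positive, and $3H-\xi v\ge2\sqrt{2\lambda}$. Hence $E$ and $W$ decay exponentially. From (\ref{EW}) one also gets
\begin{equation}\label{bounds}
H\le\xi+\sqrt{E+\lambda\gamma},\qquad \frac{3\lambda}{\xi}\gamma|v|\le|W|+2\xi+\sqrt{E+\lambda\gamma}.
\end{equation}
Thus $H$ and $\gamma$ are bounded whenever $E$ and $W$ are. The field equations form an autonomous system for $(H,v)$, regular for $|v|<1$. The solution therefore exists for all future times, and its limit points satisfy $E=W=0$.

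For $H>0$ the equations $E=W=0$ are equivalent to $v<0$ together with
\begin{equation}\label{dS}
H=-v\Big(\xi+\frac{3\lambda\gamma}{\xi}\Big),\qquad
v^2\Big(\frac{2\xi^2}{\gamma}+9\lambda+\frac{9\lambda^2\gamma}{\xi^2}\Big)=\lambda .
\end{equation}
The second equation requires $|v|<1/3$. On that range its left-hand side increases with $|v|$ from zero to a value above $\lambda$. So there is exactly one solution $(H_*,v_*)$, with $-1/3<v_*<0$, and \emph{every expanding solution converges to it}.

The limit point is itself the exact solution $a\propto e^{H_*t}$, $\v=v_*t+\text{const}$, with $\rho_0=0$. The inflationary solution of \cite{SK} required imaginary values of $\xi$ and $\v$, whereas this one is real. Along it $F$ and $V$ grow. For a real tachyon the inflationary period has no end within this model.

\section{Decelerated-accelerated transition period}

Let now $\rho_0>0$. By (\ref{EW}) the orbit lies on the algebraic curve $W=CE$, where $C=-3Q/\rho_0$. Along it
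\[
dt=-\frac{dE}{(3H-\xi v)E},\qquad d\v=v\,dt,\qquad a^3=\frac{\rho_0}{6EF},
\]
which gives the solution by quadratures. Elimination of $\dot v$ from (\ref{decay}) yields
\begin{equation}\label{Hdot}
\dot H=-\frac{(\xi^2+3\lambda\gamma^3)E+\xi(\xi H+\lambda\gamma^3v)W}{\xi^2+2\lambda\gamma^3}.
\end{equation}
In the future $\dot H\to0$, so that the deceleration parameter $q=-1-\dot H/H^2$ tends to $-1$.

Towards the past $E$ increases monotonically. If it were bounded, (\ref{bounds}) would allow the solution to be continued for all past times, and (\ref{decay}) would then make $E$ unbounded. Hence $E\to\infty$ and $H\to\infty$.

Furthermore $\gamma\to\infty$. Indeed, along a sequence with bounded $\gamma$ one would have $W\sim H$ and $E\sim H^2$. This would give $C=0$, hence $W=0$, in contradiction with $W\sim H$.

Since $E+\lambda\gamma v^2=H^2-\xi Hv-\lambda/\gamma$, equation (\ref{Hdot}) now gives
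\[
\dot H=-\tfrac32\big(E+\lambda\gamma v^2\big)+o(H^2)=-\tfrac32H^2+o(H^2),
\]
so that $q\to1/2$ in the past. Thus \emph{every expanding solution with matter passes from $q=1/2$ to $q=-1$}. The transition found numerically in \cite{SK} for particular data occurs for all $\lambda,\xi>0$ and all such initial conditions.

\section{Final remarks}

A Universe with both pressureless matter and radiation admits no non-trivial time-independent charge, whatever the non-minimal coupling and the potential. The same holds for pressureless matter with spatial curvature. In both cases only $F\propto\v^{-2}$, $V\propto\v^{-4}$ has a further conservation law, which by (\ref{Q}) is
\[
a^3F'\dot\v\,(3+c\gamma)-\tfrac12\rho_0t=\text{const}.
\]

Some restriction on the form of the charges is unavoidable, because every analytic system has a complete set of local first integrals near a regular point. The restriction adopted here leaves the dependence on $T$, $a$ and $\v$ free, apart from local analyticity.

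As in \cite{SK}, a charge is required to be conserved for all values of $\rho_0$. Quantities conserved for a single value only, such as the conditional charges of the vacuum model, are not classified by the theorem. Minimal coupling and a Universe whose only fluid is radiation are not covered either, since the force $f$ then vanishes and the expansion (\ref{K}) does not exist. The stiff fluid $w=1$ is excluded because (\ref{key}) does not fix $\sigma$ when $\mu=0$.

\section{Conclusions}

For the non-minimally coupled tachyon, the selection of the potential and the coupling by Noether symmetry does not depend on the restriction to point transformations. Within the class of charges algebraic in the velocities, the residues at $\dot\v=\pm1$ and the period around both points force $V\propto F'^2/F$, with $F$ an exponential or a power. They also show that the point charge is the only additional one. For pressureless matter and a time-independent charge this leaves the flat exponential model alone. In that model every expanding Universe with matter evolves from a decelerated period to a unique de Sitter state.

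\begin{thebibliography}{99}
\bibitem{tach} Sen A 2002 \emph{JHEP} 07(2002)065; Gibbons G W 2002 \emph{Phys. Lett.} B \textbf{537} 1; Padmanabhan T 2002 \emph{Phys. Rev.} D \textbf{66} 021301
\bibitem{Piao} Piao Y-S, Huang Q-G, Zhang X and Zhang Y-Z 2003 \emph{Phys. Lett.} B \textbf{570} 1
\bibitem{Cap} Capozziello S, de Ritis R, Rubano C and Scudellaro P 1996 \emph{Riv. Nuovo Cimento} \textbf{19}(4) 1
\bibitem{SK} de Souza R C and Kremer G M, Constraining non-minimally coupled tachyon fields by Noether symmetry, arXiv:0809.2331
\bibitem{Sanyal} Sk N and Sanyal A K, Field independent cosmic evolution, arXiv:1311.2539
\bibitem{CK} Collodel L G and Kremer G M, Non-minimally coupled tachyon field with Noether symmetry under the Palatini approach, arXiv:1411.3580
\bibitem{Horn} Capozziello S, Dialektopoulos K F and Sushkov S V, Classification of the Horndeski cosmologies via Noether symmetries, arXiv:1803.01429; Miranda M, Capozziello S and Vernieri D, General analysis of Noether symmetries in Horndeski gravity, arXiv:2408.09018
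\bibitem{LDP} Lueiza-Colip\'i A, Dimakis N and Paliathanasis A, Nontrivial symmetries in $k$-essence cosmology, arXiv:2609.39729
\bibitem{FSS} Fr\'e P, Sagnotti A and Sorin A S 2013 \emph{Nucl. Phys.} B \textbf{877} 1028
\bibitem{MPSS} Maciejewski A J, Przybylska M, Stachowiak T and Szyd\l owski M, Global integrability of cosmological scalar fields, arXiv:0803.2318
\bibitem{Ziglin} Ziglin S L 1982 \emph{Funct. Anal. Appl.} \textbf{16} 181
\bibitem{Yag} Yagasaki K, Nonintegrability of nearly integrable dynamical systems near resonant periodic orbits, arXiv:2106.04930
\bibitem{SC} Sarlet W and Cantrijn F 1981 \emph{SIAM Rev.} \textbf{23} 467
\end{thebibliography}

\end{document}
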